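\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nR}{{\mathbb R}}
\newcommand{\nC}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\kip}{[\,\cdot\,,\cdot\,]}
\newcommand{\ahip}{\langle\,\cdot\,,\cdot\,\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

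\title[Sharp similarity bounds]{Sharp similarity bounds for nonnegative operators in Kre\u{\i}n spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a nonnegative operator in a Kre\u{\i}n space, let $V_t=(A+it)(A-it)^{-1}$, and let $\varkappa(A)$ be the least condition number of a similarity between $A$ and a self-adjoint operator in a Hilbert space. We prove that $\varkappa(A)$ is at most the supremum over $t>0$ of the product of the squares of those singular values of $V_t$ which exceed $1$. This bound is best possible for every prescribed list of singular values. For a partially fundamentally reducible operator it gives $\sup\delta\le\varkappa(A)\le\sup\delta^2$, where $\delta$ is an explicit function of the two Weyl functions. For such operators we also determine, within a factor $4$, the norm of the spectral projection of every compact interval not containing $0$, whether the critical points are regular or singular.
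\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how far a nonnegative operator in a Kre\u{\i}n space is from being self-adjoint in a Hilbert space. Let $(\cK,\kip)$ be a Kre\u{\i}n space. Fix a fundamental decomposition $\cK=\cK_+[\dot+]\cK_-$ with projections $P_\pm$ and fundamental symmetry $J=P_+-P_-$. Norms and adjoints refer to the inner product $\la f,g\ra=[Jf,g]$. We call $A$ \emph{nonnegative} if it is self-adjoint in $(\cK,\kip)$, $\rho(A)\ne\emptyset$ and $[Af,f]\ge0$ on $\dom A$. Then $A$ has real spectrum and a spectral function $E$, which can be unbounded only near $0$ and $\infty$, see \cite{La}. The points near which it is unbounded form the set $c_s(A)$ of singular critical points. The \emph{similarity constant} of $A$ is
\[
\varkappa(A)=\inf\bigl\{\|T\|\,\|T^{-1}\| : TAT^{-1}\text{ is self-adjoint in }(\cK,\ahip)\bigr\}\in[1,\infty].
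\]
If $\ker A=\{0\}$ and $\varkappa(A)<\infty$, then $\varkappa(A)=\|E(\nR_+)-E(\nR_-)\|$. This number governs the enclosures for the nonreal spectrum of perturbations of $A$ in \cite{BPT,Ph}.

\'Curgus and Derkach \cite{CD} call $A$ \emph{partially fundamentally reducible} if, for a suitable fundamental decomposition, the restriction $S_\pm$ of $\pm A$ to $\{f\in\cK_\pm\cap\dom A: Af\in\cK_\pm\}$ is a densely defined symmetric operator in $\cK_\pm$ with defect numbers $(1,1)$. Such an operator is a coupling of $S_+$ and $-S_-$ and is described by two Weyl functions $m_+$ and $m_-$. The pair $(m_+,m_-)$ has the $D_\infty$-property ($D_0$-property) if
\[
D(t)=\frac{\im m_+(it)+\im m_-(it)}{|m_+(it)+m_-(-it)|}
\]
is bounded on $(1,\infty)$ (on $(0,1)$, respectively). The necessity of these properties for the regularity of the critical points is due to Karabash and Malamud \cite{KM} and Karabash and Kostenko \cite{KK}. The main theorems of \cite{CD}, Theorems~5.7 and~5.8, establish sufficiency when $m_+$ and $m_-$ satisfy additional weighted norm inequalities, the $B$-properties. Kostenko \cite{Ko} proved sufficiency for Sturm--Liouville operators with $m_+=m_-$. \'Curgus, Derkach and Trunk \cite{CDT} replaced the $B$-properties by the condition $\re m_+(it)\re m_-(it)>0$ near the critical point. These theorems decide whether $\varkappa(A)$ is finite. They do not give optimal bounds for it, and they give no rate for the growth of $E$ at a singular critical point.

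Our results address both questions, with no additional assumption on $m_\pm$. Put
\begin{equation}\label{eq:delta}
\delta(t)=\frac{|m_+(it)+m_-(it)|+2\sqrt{\im m_+(it)\,\im m_-(it)}}{|m_+(it)+m_-(-it)|}.
\end{equation}
Then $D\le\delta\le1+2D$. For every nonnegative partially fundamentally reducible operator and all $0<a<b$ we prove (Theorem~\ref{t:pfr})
\begin{equation}\label{eq:intro1}
\sup_{t>0}\delta(t)\le\varkappa(A)\le\sup_{t>0}\delta(t)^2,
\qquad
\|E([a,b])\|\le4\sup_{a\le t\le b}\delta(t)^2 .
\end{equation}
The upper bound for $\varkappa(A)$ is attained for every value of $\sup\delta$. The main theorems of \cite{CD} follow from \eqref{eq:intro1}, with the $B$-properties omitted. Theorem~\ref{t:two} goes further and expresses $\|E([a,b])\|$ through $m_+$ and $m_-$ within a factor $4$.

The restriction on the defect numbers can be dropped as well. For an arbitrary nonnegative operator $A$ and $t>0$ let
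\begin{equation}\label{eq:Pi}
V_t=(A+it)(A-it)^{-1},\qquad \Pi(t)=\exp\bigl\|\log|V_t|\bigr\|_1\in[1,\infty].
\end{equation}
When finite, $\Pi(t)$ is the product of the squares of the singular values of $V_t$ that exceed $1$. Our main result (Theorems~\ref{t:main} and~\ref{t:local}) is
\begin{equation}\label{eq:intro2}
\sup_{t>0}\|V_t\|\le\varkappa(A)\le\sup_{t>0}\Pi(t),
\qquad
\|E([a,b])\|\le4\sup_{a\le t\le b}\Pi(t).
\end{equation}
Theorem~\ref{t:sharp} shows that the upper bound for $\varkappa(A)$ is the best one that can be deduced from bounds on the singular values of $V_t$, whatever these bounds are. We do not claim that the factor $4$ in \eqref{eq:intro2} is optimal. Also, when $P_-V_tP_+$ has infinite rank, $\sup\Pi<\infty$ is sufficient but not necessary for similarity.

The proofs in \cite{Ko,CD,CDT} use Veseli\'c's resolvent criterion. Ours rests on a sharp commutator inequality (Proposition~\ref{p:comm}), which appears to be new. Its form was suggested by the Enns--Glover bound of a transfer function by twice the sum of its Hankel singular values \cite{Gl}, and the product in \eqref{eq:intro2} resembles Green's multiplicative bound \cite{Gr}. In rank one, and up to constants, it is a two-weight inequality for the Stieltjes transform, compare \cite{And}. We combine it with the exponential metric increasing property \cite{Bh} and with arguments modelled on the operator geometric mean \cite{Ando}.

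Section~\ref{s:ex} contains the extremal operators and two applications to Sturm--Liouville operators. We compute $\varkappa(A)$ for odd power weights, and we show that $\varkappa(A)\le7+4\sqrt3$ for $A=(\sgn x)(-d^2/dx^2+q)$ and every $q\ge0$.

\subsection{Notation} We write $\|\cdot\|_1$ for the trace norm, with the value $\infty$ outside the trace class, and $|T|=(T^*T)^{1/2}$. The blocks of $T$ relative to $\cK_+\oplus\cK_-$ are $T_{jk}$, so that $T_{21}=P_-T|_{\cK_+}$. Singular values are listed in nonincreasing order.

\section{Preliminaries}

\subsection{Nonnegative operators in Kre\u{\i}n spaces}
We use the following facts from \cite{La}. Let $\Delta$ be a bounded interval whose closure lies in $\nR_+=(0,\infty)$. Then $E(\Delta)$ is a bounded $\kip$-self-adjoint projection commuting with the resolvent of $A$, and $(E(\Delta)\cK,\kip)$ is a Hilbert space. In it $A$ is bounded and self-adjoint with spectrum in $\overline\Delta$. The part of $A$ in $\ker E(\Delta)$ has no spectrum in the interior of $\Delta$. Intervals in $\nR_-$ are reduced to this case by replacing $(\kip,A,J)$ with $(-\kip,-A,-J)$. We have $\infty\notin c_s(A)$ if and only if $\|E(\pm[1,b])\|$ is bounded as $b\to\infty$, and similarly at $0$.

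The inclusion $\iota$ of $(E(\Delta)\cK,\kip)$ into $(\cK,\ahip)$ satisfies $\iota\iota^*=E(\Delta)J$. Hence, if $E(\Delta)\ne0$,
\begin{equation}\label{eq:normE}
\|E(\Delta)\|=\sup\bigl\{\|f\|^2: f\in E(\Delta)\cK,\ [f,f]=1\bigr\}.
\end{equation}

If $J'$ is a fundamental symmetry, then $Y=JJ'$ is positive and $JYJ=Y^{-1}$. In particular $\|Y\|=\|Y^{-1}\|=\|J'\|$.

\begin{lemma}\label{l:sym}
For a nonnegative operator $A$, the constant $\varkappa(A)$ is the infimum of $\|J'\|$ over all fundamental symmetries $J'$ commuting with $A$. If $\ker A=\{0\}$ and $\varkappa(A)<\infty$, there is exactly one such $J'$, namely $\sgn A$.
\end{lemma}

\begin{proof}
If $J'$ commutes with $A$, then $T=(JJ')^{1/2}$ makes $A$ self-adjoint and $\|T\|\|T^{-1}\|=\|J'\|$.

Conversely, let $TAT^{-1}$ be self-adjoint and $\lambda=\|T\|\|T^{-1}\|$. A multiple $X$ of $T^*T$ satisfies $\lambda^{-1}\le X\le\lambda$ and $V_1^*XV_1=X$. Since $V_1JV_1^*=J$, the operator $G=JX$ commutes with $V_1$. It is invertible and self-adjoint for the inner product $\la X\cdot,\cdot\ra$. Form $|G|$ and $J'=\sgn G$ in this inner product. Then $J'$ is an involution commuting with $A$, and $Y=JJ'=X|G|^{-1}$ is uniformly positive. So $J'$ is a fundamental symmetry. Moreover,
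\[
\lambda^{-1}Y^2\le YX^{-1}Y=XG^{-2}=JX^{-1}J\le\lambda ,
\]
whence $\|J'\|\le\lambda$.

Finally, in the inner product $[J'\cdot,\cdot]$ the operators $A$ and $J'$ are self-adjoint and commute, and $J'A\ge0$. If $A$ is injective, this forces $J'=\sgn A$.
\end{proof}

\subsection{Cayley transforms}
Let $A$ be nonnegative. Then $B=JA$ is a nonnegative self-adjoint operator in $(\cK,\ahip)$. Put $U_t=(B+it)(B-it)^{-1}$. The operator $U_t$ is unitary in $(\cK,\ahip)$, and $V_t$ is unitary in $(\cK,\kip)$. They are related by a Potapov--Ginzburg transform.

\begin{lemma}\label{l:cayley}
Let $t>0$, $U=U_t$ and $V=V_t$. The operator $P_+-P_-U$ is boundedly invertible and
\begin{equation}\label{eq:PG}
V=(P_+U-P_-)(P_+-P_-U)^{-1}.
\end{equation}
There is a bounded operator $T:\cK_+\to\cK_-$ such that
\[
\log|V|=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad |V_{21}|=\sinh|T|,\qquad |U_{21}|=\tanh|T|.
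\]
The operators $|U_{12}|$ and $|U_{21}^*|$ are unitarily equivalent.
\end{lemma}

\begin{proof}
We have $A-it=(P_+-P_-U)(B-it)$ and $A+it=(P_+U-P_-)(B-it)$. This gives \eqref{eq:PG}, the invertibility of $U_{22}$, and $V_{21}=U_{22}^{-1}U_{21}$. Since $U$ is unitary,
\[
U_{12}^*U_{12}=I-U_{22}^*U_{22},\qquad U_{21}U_{21}^*=I-U_{22}U_{22}^* .
\]
The last claim follows, and so does $|V_{21}|^2=|U_{21}|^2(I-|U_{21}|^2)^{-1}$. From $V^{-1}=JV^*J$ we get $JV^*VJ=(V^*V)^{-1}$, so $\log|V|$ anticommutes with $J$. The upper left block of $V^*V$ equals both $\cosh 2|T|$ and $I+2|V_{21}|^2$. This proves the remaining formulas.
\end{proof}

In particular $\|V_t\|=\|V_t^{-1}\|=e^{\|T\|}$ and $\|V_t\|^2\le\Pi(t)=e^{2\|T\|_1}$. If $T$ is compact, we denote its singular values by $\theta_j(t)$. Then the singular values of $V_t$ exceeding $1$ are the numbers $e^{\theta_j(t)}$ with $\theta_j(t)>0$, and
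\begin{equation}\label{eq:sv}
U_t-JU_tJ\ \text{ has the singular values }\ 2\tanh\theta_j(t),\ \text{ each taken twice.}
\end{equation}

\subsection{Couplings and Weyl functions}\label{ss:coup}
Let $A$ be nonnegative and partially fundamentally reducible relative to $J$. By \cite[Theorems~4.6 and~4.7]{CD}, $A$ is the coupling of $S_+$ and $-S_-$ relative to boundary triples $(\nC,\Gamma_0^\pm,\Gamma_1^\pm)$, and its resolvent has the following form. Let $m_\pm$ be the Weyl functions, $\psi_\pm$ the Weyl solutions, and $S_0^\pm$ the restrictions of $S_\pm^*$ to $\ker\Gamma_0^\pm$. Put
\[
A_0=S_0^+\oplus(-S_0^-),\quad F(z)=m_+(z)+m_-(-z),\quad \psi(z)=\psi_+(z)+\psi_-(-z).
\]
Then for nonreal $z$ we have $F(z)\neq0$ and
\begin{equation}\label{eq:res}
(A-z)^{-1}=(A_0-z)^{-1}-F(z)^{-1}[\,\cdot\,,\psi(\bar z)]\,\psi(z).
\end{equation}
We also use the standard identities \cite{DM}
\begin{equation}\label{eq:weyl}
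\begin{split}
m_\pm(z)-m_\pm(\bar w)&=(z-\bar w)\la\psi_\pm(z),\psi_\pm(w)\ra,\\
\psi(z)-\psi(w)&=(z-w)(A_0-z)^{-1}\psi(w).
\end{split}
\end{equation}

\begin{lemma}\label{l:delta}
In this setting $\|V_t\|=\delta(t)$, $\Pi(t)=\delta(t)^2$ and $D(t)\le\delta(t)\le1+2D(t)$.
\end{lemma}

\begin{proof}
Put $p_\pm=\im m_\pm(it)$. Since $V_t=I+2it(A-it)^{-1}$, formulas \eqref{eq:res} and \eqref{eq:weyl} show that $(V_t)_{21}$ has rank one and norm $\sinh\theta_1(t)=2\sqrt{p_+p_-}/|F(it)|$. As $|F(it)|^2+4p_+p_-=|m_+(it)+m_-(it)|^2$, we obtain $e^{\theta_1(t)}=\delta(t)$. The inequality $D\le\delta$ is clear from \eqref{eq:delta}, and $\delta\le1+2\sinh\theta_1\le1+2D$.
\end{proof}

\section{Two trace norm inequalities}

\subsection{A commutator inequality}

\begin{proposition}\label{p:comm}
Let $B_+$ be a bounded uniformly positive operator in a Hilbert space $\cH_+$, and let $B_-$ be a nonnegative self-adjoint operator in a Hilbert space $\cH_-$. Put $U_t^\pm=(B_\pm+it)(B_\pm-it)^{-1}$. Then every bounded operator $K:\cH_+\to\cH_-$ satisfies
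\begin{equation}\label{eq:comm}
\|K\|\le\sup_{t>0}\|U_t^-KU_t^+-K\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $c$ be the right-hand side, and assume $c<\infty$.

\emph{Step 1: reduction to matrices.} Multiplying $K$ on the left by spectral projections of $B_-$, we may assume that $B_-$ is bounded. Put $W=B_-K+KB_+$. Then $K=\int_0^\infty e^{-rB_-}We^{-rB_+}dr$ and
\[
U_t^-KU_t^+-K=2it(B_--it)^{-1}W(B_+-it)^{-1}.
\]
Therefore
\[
c=\sup_{t>0}\bigl\|2t(B_-^2+t^2)^{-1/2}W(B_+^2+t^2)^{-1/2}\bigr\|_1 .
\]
Keep $W$ and replace $B_\pm$ by $\phi_n(B_\pm)$, where $\phi_n(x)=(\lfloor nx\rfloor+1)/n>x$. This does not increase $c$, and the resulting integrals converge to $K$ in norm. So we may assume that $B_\pm$ have finite spectra in $\nR_+$.

Let $f\in\cH_+$ and $g\in\cH_-$ be unit vectors. Write $f=\sum f_je_j$, where $f_j>0$ and the $e_j$ are unit eigenvectors of $B_+$ for distinct eigenvalues $x_j$. Write $g=\sum g_ke_k'$ in the same way, with eigenvalues $y_k$ of $B_-$. With $W_{kj}=\la We_j,e'_k\ra$ we have
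\begin{equation}\label{eq:Kfg}
\la Kf,g\ra=\sum_{j,k}W_{kj}\frac{f_jg_k}{x_j+y_k},
\end{equation}
and the matrix $W(t)$ with entries $2t\,W_{kj}(y_k^2+t^2)^{-1/2}(x_j^2+t^2)^{-1/2}$ has trace norm at most $c$. Consider the function
\[
\rho(t)=\frac1\pi\Bigl(\sum_j\frac{f_j^2x_j}{x_j^2+t^2}+\sum_k\frac{g_k^2y_k}{y_k^2+t^2}\Bigr),
\qquad\text{for which}\quad\int_0^\infty\rho(t)\,dt=1 .
\]
We shall construct contractive matrices $X_t$ such that
\begin{equation}\label{eq:key}
\frac{f_jg_k}{x_j+y_k}=\int_0^\infty\frac{2t\,(X_t)_{jk}}{\sqrt{x_j^2+t^2}\sqrt{y_k^2+t^2}}\,\rho(t)\,dt .
\end{equation}
Then \eqref{eq:Kfg} equals $\int_0^\infty\tr\bigl(X_tW(t)\bigr)\rho(t)\,dt$, which has modulus at most $c$.

\emph{Step 2: construction of $X_t$.} Define the matrices
\[
C_+=\Bigl(\frac{f_jf_l\sqrt{x_jx_l}}{x_j+x_l}\Bigr),\quad
C_-=\Bigl(\frac{g_kg_l\sqrt{y_ky_l}}{y_k+y_l}\Bigr),\quad
C_0=\Bigl(\frac{f_jg_k\sqrt{x_jy_k}}{x_j+y_k}\Bigr).
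\]
The matrix $C_+$ is the Gram matrix of the linearly independent functions $f_j\sqrt{x_j}e^{-x_jr}$ in $L^2(\nR_+)$, so it is positive definite. The same holds for $C_-$. For $t>0$ put
\[
D_+=\diag\sqrt{\frac{x_j}{x_j^2+t^2}},\qquad D_-=\diag\sqrt{\frac{y_k}{y_k^2+t^2}},\qquad T_\pm=D_\pm C_\pm D_\pm^{-1}.
\]
Let $N_+$ and $N_-$ be the matrices with two rows whose columns are, respectively,
\[
\frac{f_j}{\sqrt{x_j^2+t^2}}\begin{pmatrix}x_j\\t\end{pmatrix}
\qquad\text{and}\qquad
\frac{g_k}{\sqrt{y_k^2+t^2}}\begin{pmatrix}t\\y_k\end{pmatrix}.
\]
We have $T_\pm+T_\pm^*=D_\pm^{-1}(D_\pm^2C_\pm+C_\pm D_\pm^2)D_\pm^{-1}$. Hence the identity
\[
\frac{x}{x^2+t^2}+\frac{x'}{x'^2+t^2}=\frac{(x+x')(xx'+t^2)}{(x^2+t^2)(x'^2+t^2)}
\]
gives $T_\pm+T_\pm^*=N_\pm^*N_\pm$. Since $T_\pm$ has positive eigenvalues, it follows that $\int_0^\infty\|N_\pm e^{-rT_\pm}u\|^2dr=\|u\|^2$ for all $u$. By the Cauchy--Schwarz inequality,
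\[
X_t=\int_0^\infty e^{-rT_+^*}N_+^*N_-e^{-rT_-}\,dr
\]
is a contraction. It satisfies $T_+^*X_t+X_tT_-=N_+^*N_-$.

\emph{Step 3: proof of \eqref{eq:key}.} For $Z_t=D_+X_tD_-$ the last equation reads
\[
(C_+Z_t+Z_tC_-)_{jk}=\frac{f_jg_k\sqrt{x_jy_k}\;t\,(x_j+y_k)}{(x_j^2+t^2)(y_k^2+t^2)} .
\]
Put $Z=\int_0^\infty2tZ_t\,\rho(t)\,dt$. For positive $x,y,\xi$ we have
\[
\int_0^\infty\frac{t^2\,dt}{(x^2+t^2)(y^2+t^2)(\xi^2+t^2)}=\frac{\pi}{2(x+y)(x+\xi)(y+\xi)} .
\]
Consequently $(C_+Z+ZC_-)_{jk}$ equals
\[
f_jg_k\sqrt{x_jy_k}\,\Bigl(\sum_l\frac{f_l^2x_l}{(x_j+x_l)(y_k+x_l)}+\sum_l\frac{g_l^2y_l}{(x_j+y_l)(y_k+y_l)}\Bigr),
\]
and this is $(C_+C_0+C_0C_-)_{jk}$. As $C_+$ and $C_-$ are positive definite, $Z=C_0$. Dividing the entries by $\sqrt{x_jy_k}$ gives \eqref{eq:key}.
\end{proof}

\subsection{Logarithms of positive operators}
The next statement is the exponential metric increasing property, see \cite{Bh} for matrices. We include a proof that works in infinite dimensions.

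\begin{lemma}\label{l:emi}
Let $H$ and $H'$ be bounded self-adjoint operators in a Hilbert space and let $L=\log(e^{-H/2}e^{H'}e^{-H/2})$. Then $\|H'-H\|_1\le\|L\|_1$.
\end{lemma}

\begin{proof}
Put $G_s=e^{H/2}e^{sL/2}$ and $Q_s=G_sG_s^*$. Then $Q_0=e^H$, $Q_1=e^{H'}$ and $dQ_s/ds=G_sLG_s^*$. With $N_{s,r}=(Q_s+r)^{-1}G_s$, the formula for the derivative of the logarithm gives
\[
H'-H=\int_0^1\!\!\int_0^\infty N_{s,r}LN_{s,r}^*\,dr\,ds,
\qquad
\int_0^\infty N_{s,r}^*N_{s,r}\,dr=G_s^*Q_s^{-1}G_s=I .
\]
Thus $H'-H$ is the image of $L$ under a positive trace preserving map. Apply this map to the positive and negative parts of $L$.
\end{proof}

\section{Bounds for the similarity constant}

In this section $A$ is an arbitrary nonnegative operator and $B=JA$.

\subsection{Bounded uniformly positive operators}

\begin{proposition}\label{p:bdd}
If $B$ is bounded and uniformly positive, then $\varkappa(A)\le\sup_{t>0}\Pi(t)$.
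\end{proposition}

\begin{proof}
The operator $A$ is injective and is self-adjoint for the equivalent inner product $\la B\cdot,\cdot\ra$. By Lemma~\ref{l:sym} it commutes with a fundamental symmetry $J'$ such that $\|J'\|=\varkappa(A)$. The self-adjoint operator $\mathbf K=\frac12\log(JJ')$ anticommutes with $J$. Hence
\[
\mathbf K=\begin{pmatrix}0&K^*\\K&0\end{pmatrix},\qquad \varkappa(A)=e^{2\|K\|}.
\]
The operator $A_1=e^{\mathbf K}Ae^{-\mathbf K}$ commutes with $e^{\mathbf K}J'e^{-\mathbf K}=J$, and $JA_1=e^{-\mathbf K}Be^{-\mathbf K}$ is uniformly positive. So $A_1=B_+\oplus(-B_-)$ with bounded uniformly positive $B_\pm$. In the notation of Proposition~\ref{p:comm}, its Cayley transform is $\mathbf U=U_t^+\oplus(U_t^-)^*$. Thus $V_t=e^{-\mathbf K}\mathbf Ue^{\mathbf K}$ and
\[
V_t^*V_t=e^{\mathbf K}\,e^{-2\mathbf U^*\mathbf K\mathbf U}\,e^{\mathbf K}.
\]
Lemma~\ref{l:emi} with $H=-2\mathbf K$ and $H'=-2\mathbf U^*\mathbf K\mathbf U$ yields
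\[
4\|U_t^-KU_t^+-K\|_1=2\|\mathbf U^*\mathbf K\mathbf U-\mathbf K\|_1\le\|\log V_t^*V_t\|_1=2\log\Pi(t).
\]
By Proposition~\ref{p:comm}, $2\|K\|\le\sup_t\log\Pi(t)$.
\end{proof}

\subsection{Truncation}
For $0<a<b$ put
\[
B_{a,b}=(B+a)(I+B/b)^{-1},\qquad A_{a,b}=JB_{a,b}.
\]
Then $a\le B_{a,b}\le b$.

\begin{lemma}\label{l:trunc}
We have $\varkappa(A_{a,b})\le\sup_{a\le r\le b}\Pi(r)$.
\end{lemma}

\begin{proof}
Assume that the supremum is finite, and let primes refer to $A_{a,b}$. Fix $t>0$ and put $z=(it-a)/(1-it/b)$ and $r=|z|$. Then $\re z<0<\im z$ and $a\le r\le b$. Also $U'_t$ is a unimodular multiple of
\[
(B-\bar z)(B-z)^{-1}=I+2i\im z\,(B-z)^{-1}.
\]
Let $C=JBJ$. The resolvent identity gives
\[
(B-z)^{-1}-(C-z)^{-1}=\frac{B-ir}{B-z}\,\bigl((B-ir)^{-1}-(C-ir)^{-1}\bigr)\,\frac{C-ir}{C-z}.
\]
The outer factors are contractions, since $|x-z|^2\ge x^2+r^2$ for $x\ge0$. As $\im z\le r$, each singular value of $U_t'-JU_t'J$ is at most the corresponding singular value of $U_r-JU_rJ$. By \eqref{eq:sv}, $\theta_j'(t)\le\theta_j(r)$ for all $j$, so $\Pi'(t)\le\Pi(r)$. Now apply Proposition~\ref{p:bdd} to $A_{a,b}$.
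\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $A$ be a nonnegative operator in a Kre\u{\i}n space, and let $V_t$ and $\Pi$ be given by \eqref{eq:Pi}. Then
\[
\sup_{t>0}\|V_t\|\le\varkappa(A)\le\sup_{t>0}\Pi(t).
\]
In particular, if $\rank P_-V_tP_+\le n$ for all $t$ and $M=\sup_t\|V_t\|$, then $M\le\varkappa(A)\le M^{2n}$.
\end{theorem}

\begin{proof}
If $TAT^{-1}$ is self-adjoint, then $TV_tT^{-1}$ is unitary. This gives the lower bound.

Assume that $\Lambda=\sup_t\Pi(t)<\infty$. Let $U^{(k)}$ and $V^{(k)}$ be the Cayley transforms of $B_{1/k,k}$ and $A_{1/k,k}$ at $t=1$. By the spectral theorem $U^{(k)}\to U_1$ in norm. Hence $V^{(k)}\to V_1$ in norm by \eqref{eq:PG}. Lemmas~\ref{l:sym} and~\ref{l:trunc} provide operators $Y_k$ with
\[
\Lambda^{-1}\le Y_k\le\Lambda,\qquad (V^{(k)})^*Y_kV^{(k)}=Y_k .
\]
A cluster point $Y$ of $(Y_k)$ in the weak operator topology satisfies $\Lambda^{-1}\le Y\le\Lambda$ and $V_1^*YV_1=Y$. So $Y^{1/2}V_1Y^{-1/2}$ is unitary, $Y^{1/2}AY^{-1/2}$ is self-adjoint, and $\varkappa(A)\le\Lambda$.

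The last assertion follows from Lemma~\ref{l:cayley}.
\end{proof}

The rank condition holds if $S_+$ has defect numbers $(n,n)$, because $P_-V_t$ vanishes on $\ran(S_+-it)$.

\section{Regularity and growth at the critical points}

\subsection{A local estimate}

\begin{theorem}\label{t:local}
Let $A$ be a nonnegative operator in a Kre\u{\i}n space and let $0<a<b$. Then
\[
\|E(\pm[a,b])\|\le4\sup_{a\le t\le b}\Pi(t).
\]
If $\Pi$ is bounded on $[1,\infty)$, then $\infty\notin c_s(A)$. If $\Pi$ is bounded on $(0,1]$, then $0\notin c_s(A)$ and $\ker A=\ker A^2$.
\end{theorem}

\begin{proof}
Passing to $(-\kip,-A,-J)$ replaces $V_t$ by $V_t^{-1}=JV_t^*J$ and does not change $\Pi$. So it suffices to consider $[a,b]$. Assume that $\Lambda=\sup_{[a,b]}\Pi<\infty$ and put $k=\Lambda^{1/2}\ge1$.

For $t\in[a,b]$ the operator $G=tA(A^2+t^2)^{-1}=(V_t-V_t^{-1})/(4i)$ has norm at most $k/2$, and $JG\ge0$. Hence $\|Gh\|^2\le\frac k2[Gh,h]$ for all $h$. For $f\in E([a,b])\cK$ this gives
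\begin{equation}\label{eq:star}
\|f\|^2\le\frac k2\bigl[(t^{-1}A+tA^{-1})f,f\bigr],\qquad a\le t\le b,
\end{equation}
where $A^{-1}$ is the inverse in $E([a,b])\cK$.

Let $\Delta\subset[a,b]$ be an interval whose endpoints have ratio at most $k$. Take $t$ in \eqref{eq:star} to be their geometric mean. By \eqref{eq:normE}, $\|E(\Delta)\|\le k^{3/2}\le\Lambda$. This settles the case $b\le ak^2$. In the other case it applies to $[a,ak)$ and $(b/k,b]$, and it remains to show that $\|E([ak,b/k])\|\le2\Lambda$.

Let $\cM=E([ak,b/k])\cK$ and $f\in\cM$. Taking $t=ak$ and $t=b/k$ in \eqref{eq:star} gives
\[
a\|f\|^2\le[Af,f],\qquad b^{-1}\|f\|^2\le[A^{-1}f,f].
\]
Put $B'=B_{a,b}$. Then $B'\le B+a$ and $B'^{-1}\le(B+a)^{-1}+b^{-1}$. Since $Jf=BA^{-1}f$, we also have $\la(B+a)^{-1}Jf,Jf\ra\le[A^{-1}f,f]$. Therefore
\begin{equation}\label{eq:two}
\la B'f,f\ra\le2[Af,f],\qquad\la B'^{-1}Jf,Jf\ra\le2[A^{-1}f,f].
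\end{equation}
Let $J'=\sgn A_{a,b}$ and $Y=JJ'$. By Lemma~\ref{l:trunc}, $Y\ge\Lambda^{-1}$. Since $J'$ commutes with $A_{a,b}$, we have $YB'^{-1}Y=JB'^{-1}J$. So the Cauchy--Schwarz inequality and \eqref{eq:two} give
\[
|\la Yf,h\ra|^2\le\la B'f,f\ra\la B'^{-1}Jh,Jh\ra\le4[Af,f][A^{-1}h,h],\qquad f,h\in\cM .
\]
Define a positive operator $Y_\cM$ in the Hilbert space $(\cM,\kip)$ by $[Y_\cM f,h]=\la Yf,h\ra$. The last inequality says that $A^{1/2}Y_\cM A^{-1/2}$ has norm at most $2$ in this space. Hence $Y_\cM$ has spectral radius, and so norm, at most $2$. Thus
\[
\|f\|^2\le\Lambda\la Yf,f\ra\le2\Lambda[f,f],\qquad f\in\cM,
\]
and \eqref{eq:normE} completes the estimate.

The statements about $c_s(A)$ follow at once. Finally, if $A^2f=0$, then $V_tf=-f+2it^{-1}Af$. This is bounded as $t\to0$ only if $Af=0$.
\end{proof}

\subsection{Partially fundamentally reducible operators}
We return to the notation of Subsection~\ref{ss:coup}.

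\begin{theorem}\label{t:pfr}
Let $A$ be a nonnegative partially fundamentally reducible operator, and let $\delta$ be given by \eqref{eq:delta}. Then for all $0<a<b$
\[
\sup_{t>0}\delta(t)\le\varkappa(A)\le\sup_{t>0}\delta(t)^2,\qquad
\|E(\pm[a,b])\|\le4\sup_{a\le t\le b}\delta(t)^2 .
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{l:delta} with Theorems~\ref{t:main} and~\ref{t:local}.
\end{proof}

\begin{corollary}
Let $A$ be a nonnegative partially fundamentally reducible operator. Then $\infty\notin c_s(A)$ if and only if $(m_+,m_-)$ has the $D_\infty$-property. Further, $0\notin c_s(A)$ and $\ker A=\ker A^2$ if and only if $(m_+,m_-)$ has the $D_0$-property.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{l:delta} and Theorem~\ref{t:local}. Necessity is the result of \cite{KM,KK} stated in \cite[Corollary~5.3]{CD}.
\end{proof}

\subsection{The exact order of the spectral function}
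We now close the gap between $\delta$ and $\delta^2$ by using the values of $F$ near the real axis. Choose the boundary triples so that $S_0^-\ge0$. This is always possible by \cite[Theorem~4.6(d)]{CD}.

Put $\varphi=\psi/F$. By \eqref{eq:weyl}, $F(z)-F(\bar w)=(z-\bar w)[\psi(z),\psi(w)]$. Together with \eqref{eq:res} and \eqref{eq:weyl} this gives
\begin{align*}
\varphi(z)-\varphi(w)&=(z-w)(A-z)^{-1}\varphi(w),\\
F(\bar w)^{-1}-F(z)^{-1}&=(z-\bar w)[\varphi(z),\varphi(w)].
\end{align*}
So, for fixed nonreal $w$, the function $-1/F(z)$ differs from
\[
(z-w)(z-\bar w)\bigl[(A-z)^{-1}\varphi(w),\varphi(w)\bigr]
\]
by a polynomial. Hence the Stieltjes inversion formula, applied to $-1/F$, defines a positive measure $\nu$ on $\nR_+$. For every compact interval $\Delta\subset\nR_+$ it satisfies
\begin{equation}\label{eq:nu}
[E(\Delta)\varphi(w),\varphi(w)]=\int_\Delta\frac{d\nu(\lambda)}{|\lambda-w|^2}.
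\end{equation}
The following quantity depends only on $\Delta$ and the Weyl functions:
\[
\omega(\Delta)=\sup_{t>0}\ \im m_-(it)\int_\Delta\frac{t\,d\nu(\lambda)}{\lambda^2+t^2}.
\]

\begin{theorem}\label{t:two}
Let $A$ be a nonnegative partially fundamentally reducible operator and let $S_0^-\ge0$. For every compact interval $\Delta\subset\nR_+$ with $E(\Delta)\ne0$ we have
\[
1+2\,\omega(\Delta)\le\|E(\Delta)\|\le1+8\,\omega(\Delta).
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{p:comm} with $\cH_+=(E(\Delta)\cK,\kip)$, $B_+=A|_{\cH_+}$, $\cH_-=\cK_-$, $B_-=S_0^-$ and $K=P_-|_{\cH_+}$. Since $\|f\|^2=[f,f]+2\|P_-f\|^2$, formula \eqref{eq:normE} gives $\|E(\Delta)\|=1+2\|K\|^2$. By \eqref{eq:res},
\[
KU_t^+-(U_t^-)^*K=-2it\,[\,\cdot\,,E(\Delta)\varphi(-it)]\,\psi_-(-it).
\]
This operator has rank at most one. By \eqref{eq:weyl} and \eqref{eq:nu},
\[
\sup_{t>0}\|U_t^-KU_t^+-K\|_1=\sup_{t>0}\|U_t^-KU_t^+-K\|=2\sqrt{\omega(\Delta)} .
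\]
The middle term is at most $2\|K\|$, and the first is at least $\|K\|$ by \eqref{eq:comm}. Hence $\omega(\Delta)\le\|K\|^2\le4\omega(\Delta)$.
\end{proof}

Intervals in $\nR_-$ are treated by interchanging the roles of the two signs.

\section{Examples}\label{s:ex}

\subsection{Extremal operators}
The lower bound in Theorem~\ref{t:main} is attained whenever $A$ is itself a fundamental symmetry, for instance a $2\times2$ matrix. Indeed, then $V_1=iA$ and $\varkappa(A)=\|A\|$.

For the upper bound, let $\cK=L^2(\nR)$, and let $J$ and $A_0$ be the operators of multiplication by $\sgn x$ and $x$. Let $G$ be a bounded unitary operator in $(\cK,\kip)$ which commutes with the unitary dilations $f\mapsto\sqrt\lambda f(\lambda\,\cdot)$, $\lambda>0$. The operator $A_G=GA_0G^{-1}$ is nonnegative and injective, and $\sgn A_G=GJG^{-1}=GG^*J$. Thus
\begin{equation}\label{eq:kG}
\varkappa(A_G)=\|G\|^2 .
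\end{equation}
By dilation invariance, the numbers $\theta_j(t)$ of $A_G$ do not depend on $t$. The Mellin transform on the two half-lines turns $G$ into multiplication by a $2\times2$ matrix function $\widehat G(\xi)$, $\xi\in\nR$, and $J$ into $\diag(1,-1)$.

\begin{example}\label{ex:model}
Fix $\vartheta>0$. Let $0\le\beta<\alpha<\pi/2$ satisfy $\cos\beta=\cosh\vartheta\cos\alpha$, and put $\gamma=\alpha/\pi$. Let $p$ and $c$ be the functions on $\nR$ which equal $\cos(\alpha\mp\beta)$ and $c_\pm=\sqrt{\sin(\alpha\mp\beta)}$ on $\nR_\pm$. Note that $c_+c_-=\sinh\vartheta\cos\alpha$. Define
\[
G_\alpha=p-Jc\,|x|^{\gamma}\,\mathsf H\,|x|^{-\gamma}c,\qquad
(\mathsf Hf)(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\nR\frac{f(y)}{y-x}\,dy .
\]
For $0<\re s<1$ we have
\[
\mathrm{p.v.}\!\int_0^\infty\frac{y^{s-1}}{y-1}\,dy=-\pi\cot\pi s,\qquad
\int_0^\infty\frac{y^{s-1}}{y+1}\,dy=\frac\pi{\sin\pi s}.
\]
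Taking $s=\frac12-\gamma+i\xi$, we find
\[
\widehat G_\alpha(\xi)=\frac1{\cos(\alpha-i\pi\xi)}
\begin{pmatrix}\cos(\beta-i\pi\xi)&c_+c_-\\ c_+c_-&\cos(\beta+i\pi\xi)\end{pmatrix}.
\]
We have $|\cos(\beta+i\pi\xi)|^2-c_+^2c_-^2=|\cos(\alpha-i\pi\xi)|^2\ge\cos^2\alpha$. So $G_\alpha$ is unitary in $(\cK,\kip)$, and
\begin{equation}\label{eq:G0}
\widehat G_\alpha(0)=\begin{pmatrix}\cosh\vartheta&\sinh\vartheta\\ \sinh\vartheta&\cosh\vartheta\end{pmatrix},\qquad\|G_\alpha\|=e^\vartheta .
\end{equation}

Next we compute the resolvent of $A=A_{G_\alpha}$. Let $\Phi(z)=e^{i(\alpha-\beta)}z^{-2\gamma}$ for $\im z>0$, and $\Phi(\bar z)=\overline{\Phi(z)}$. The boundary values from above are $\Phi(x)=|x|^{-2\gamma}(p+ic^2\sgn x)$, and $\Phi(z)=\frac1\pi\int\im\Phi(y)(y-z)^{-1}dy$. Put
\[
R_z=(A_0-z)^{-1},\qquad\chi_z=\frac{Jc\,|x|^{\gamma}}{x-z},\qquad\eta_z=\frac{Jc\,|x|^{-\gamma}}{x-z}.
\]
Partial fractions give
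\[
G_\alpha R_z-R_zG_\alpha=\frac1\pi[\,\cdot\,,\eta_{\bar z}]\,\chi_z,
\qquad
\mathsf H\Bigl(\frac{\im\Phi}{\,\cdot-z}\Bigr)(x)=\frac{\re\Phi(x)-\Phi(z)}{x-z}.
\]
The second formula shows that $G_\alpha\eta_z=\Phi(z)\chi_z$. Hence the first one yields
\begin{equation}\label{eq:resmodel}
(A-z)^{-1}=R_z+\frac{\Phi(z)}\pi[\,\cdot\,,\chi_{\bar z}]\,\chi_z .
\end{equation}
It follows that $S_\pm$ is the restriction of $\pm A_0$ to those $f\in\cK_\pm\cap\dom A_0$ with $\int|x|^\gamma f\,dx=0$. Since $|x|^\gamma\notin L^2(\nR_\pm)$, the operator $A$ is partially fundamentally reducible. Formula \eqref{eq:resmodel} is \eqref{eq:res} with
\begin{equation}\label{eq:mmodel}
\psi(z)=\chi_z,\qquad m_\pm(z)=-\frac{\pi c_\pm^2}{\sin2\alpha}(-z)^{2\gamma},\qquad F=-\frac\pi\Phi .
\end{equation}
As $|\Phi(i)|=1$ and $\|P_\pm\chi_i\|^2=\|P_\pm\chi_{-i}\|^2=\pi c_\pm^2/(2\cos\alpha)$, the rank one operator $(V_1)_{21}$ has norm $c_+c_-/\cos\alpha=\sinh\vartheta$. With \eqref{eq:kG} and \eqref{eq:G0} we conclude that
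\[
\delta(t)\equiv e^\vartheta,\qquad\varkappa(A)=e^{2\vartheta}.
\]
So the upper bound for $\varkappa(A)$ in Theorem~\ref{t:pfr} is attained.

In this example $\sup_{a<b}\|E([a,b])\|\ge\|E(\nR_+)\|\ge(e^{2\vartheta}-1)/2$. Also $d\nu=\pi^{-2}c_+^2\lambda^{-2\gamma}d\lambda$, which gives $\omega(\Delta)\le\frac14\sinh^2\vartheta$. Let $\vartheta\to\infty$. We see that the estimate in Theorem~\ref{t:local} is sharp up to the absolute factor, and that the constant $8$ in Theorem~\ref{t:two} is optimal.
\end{example}

\begin{theorem}\label{t:sharp}
Let $\sigma_1\ge\dots\ge\sigma_n>1$. Consider all nonnegative operators $A$ such that, for every $t>0$,
\[
\rank P_-V_tP_+\le n\qquad\text{and}\qquad e^{\theta_j(t)}\le\sigma_j,\quad j=1,\dots,n .
\]
The supremum of $\varkappa(A)$ over this class equals $(\sigma_1\cdots\sigma_n)^2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{t:main}. For the lower bound let $\vartheta_1\ge\dots\ge\vartheta_n>0$, and put $\mathbf U=(A_0+i)(A_0-i)^{-1}$. We show by induction on $n$ that there is a product $G$ of operators from Example~\ref{ex:model}, with parameters $\vartheta_1,\dots,\vartheta_n$, which has two properties. First, $Q=G\mathbf UG^{-1}-\mathbf U$ has rank at most $n$. Second, the first $n$ singular values of $Q_{21}$ are as close to the numbers $\sinh\vartheta_j$ as we wish.

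For $n=1$ this was shown in the example. Let $G'$ and $Q'$ correspond to $\vartheta_1,\dots,\vartheta_{n-1}$. Put $G=G_\alpha G'$, where $G_\alpha$ has the parameter $\vartheta_n$. Then
\[
Q=G_\alpha Q'G_\alpha^{-1}+Q_\alpha,\qquad Q_\alpha=G_\alpha\mathbf UG_\alpha^{-1}-\mathbf U,
\]
so $\rank Q\le n$.

Let $\alpha\to\pi/2$. Then $\beta\to\pi/2$, and $\widehat G_\alpha(\xi)\to\diag(1,-1)$ boundedly for $\xi\ne0$. So $G_\alpha$, $G_\alpha^{-1}$ and their adjoints tend strongly to $J$. As $Q'$ has finite rank, $G_\alpha Q'G_\alpha^{-1}\to JQ'J$ in norm. As $J$ commutes with $\mathbf U$, both $Q_\alpha$ and $Q_\alpha^*$ tend strongly to $0$. Hence $(Q_\alpha)_{21}=\sinh\vartheta_n\,\la\,\cdot\,,e_\alpha\ra e_\alpha'$ with unit vectors $e_\alpha,e'_\alpha$ that tend weakly to $0$. These vectors are asymptotically orthogonal to the finite-dimensional ranges of $(Q'_{21})^*$ and $Q'_{21}$. Therefore the singular values of $Q_{21}$ tend to those of $Q'_{21}$ together with $\sinh\vartheta_n$. This completes the induction.

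The symbol of $G$ is continuous. By \eqref{eq:kG} and \eqref{eq:G0},
\[
\varkappa(A_G)\ge\|\widehat G(0)\|^2=e^{2(\vartheta_1+\dots+\vartheta_n)}.
\]
For $A_G$ we have $(V_1)_{21}=Q_{21}$. So if $\vartheta_j<\log\sigma_j$ for all $j$, we can choose $G$ such that $A_G$ belongs to the class. Let $\vartheta_j\uparrow\log\sigma_j$.
\end{proof}

In particular, the bound $M^{2n}$ in Theorem~\ref{t:main} is optimal for all $M$ and $n$. Moreover, $\varkappa(A)$ admits no estimate in terms of $\sup_t\sum_j\theta_j(t)^s$ for any $s>1$.

\subsection{Sturm--Liouville operators}
The operators below are nonnegative and partially fundamentally reducible for $J=\sgn x$, see \cite[Section~6]{CD}. We use the boundary triples $\Gamma_0^\pm f=f(0\pm)$, $\Gamma_1^\pm f=\pm f'(0\pm)$.

\begin{example}
Let $s>-1$ and $A=-(\sgn x)|x|^{-s}d^2/dx^2$ in $L^2(\nR,|x|^sdx)$. Then $m_+(z)=m_-(z)=-C(-z)^{1/(s+2)}$ with $C>0$, see \cite{EZ} or \cite[Example~6.3]{CD}. After rescaling both triples by the same factor, these are the functions \eqref{eq:mmodel} with $\beta=0$ and $\alpha=\pi/(2s+4)$. In both settings the Weyl solutions span dense subspaces of $\cK_\pm$. So \eqref{eq:weyl} and \eqref{eq:res} give a unitary operator which intertwines the fundamental symmetries and carries $A$ to the operator of Example~\ref{ex:model}. Since $\cosh\vartheta=1/\cos\alpha$,
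\[
\varkappa(A)=\frac{1+\sin\alpha}{1-\sin\alpha},\qquad\alpha=\frac\pi{2s+4}.
\]
For $s=0$ this is $3+2\sqrt2$, the number obtained as an upper bound by Philipp \cite{Ph}.
\end{example}

\begin{example}
Let $q\in L^1_{\rm loc}(\nR)$, $q\ge0$, and $A=(\sgn x)(-d^2/dx^2+q)$ in $L^2(\nR)$. We claim that
\[
\varkappa(A)\le7+4\sqrt3 .
\]
Let $u=\psi_+(it)$, so that $u(0)=1$ and $m_+(it)=u'(0)$. The function $|u|^2$ is integrable and $(|u|^2)''=2|u'|^2+2q|u|^2\ge0$. Hence $|u|\le1$ and $-\re m_+(it)\ge\int_0^\infty|u'|^2$. Put
\[
j(x)=\im(u'\bar u)(x)=t\int_x^\infty|u|^2>0,\qquad j_0=j(0)=\im m_+(it).
\]
Then $|u'|^2=(|u|')^2+j^2/|u|^2$. From $1=-2\int_0^\infty|u||u|'$ we get $\int_0^\infty(|u|')^2\ge t/(4j_0)$. Also $\int_0^\infty j^2/|u|^2\ge\int_0^\infty j^2|u|^2=j_0^3/(3t)$. Thus
\[
-\re m_+(it)\ge\frac t{4j_0}+\frac{j_0^3}{3t}\ge\frac{\im m_+(it)}{\sqrt3}.
\]
The same inequality holds for $m_-$. Therefore $\sinh\theta_1(t)\le D(t)\le\sqrt3$, that is, $\delta(t)\le2+\sqrt3$. The claim follows from Theorem~\ref{t:pfr}.
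\end{example}

\end{document}
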